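\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}

\title{A short proof of the sharp threshold for\\ bootstrap percolation with recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In bootstrap percolation with recovery, a healthy site of the square grid becomes infected when at least two of its neighbours are infected, and an infected site recovers when none of them is. Coker and Gunderson proved that the critical probability on the $n\times n$ grid is $\sqrt{(\lambda+o(1))/\log n}$, for an explicit constant $\lambda$. A short, self-contained proof of their theorem is given here. The hierarchies used to bound the probability of percolation from above are replaced by a single sequence of rectangles, chosen greedily so that each occupies a few rows or columns missed by its predecessors. The resulting crossing events lie in almost disjoint parts of the grid, so that no argument about disjoint occurrence is needed.
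\end{abstract}

\section{Introduction}\label{S:intro}

Bootstrap percolation, which goes back to Chalupa, Leath and Reich \cite{CLR}, describes an infection that spreads through a graph by a local rule. In the $2$-neighbour process, a site catches the infection once two of its neighbours have it, and never loses it. The initial infection is random, and the basic problem is to find the density at which it becomes likely to reach every site.

On the grid $[n]^2$, Aizenman and Lebowitz \cite{AL} showed that this density has order $1/\log n$, and Holroyd \cite{Hol} showed that it is $(\pi^2/18+o(1))/\log n$. The hard part of Holroyd's theorem is to exclude the possibility that several growing rectangles help one another. For this he introduced \emph{hierarchies}: trees of rectangles whose probabilities are bounded using the van den Berg--Kesten inequality. Hierarchies also underlie the finer estimates of Gravner, Holroyd and Morris \cite{GHM} and Hartarsky and Morris \cite{HM}, and the extension to all dimensions by Balogh, Bollob\'as, Duminil-Copin and Morris \cite{BBDM}. More recently, Duminil-Copin and Hartarsky \cite{DH} proved sharp thresholds for a large class of planar rules. Hartarsky and Teixeira \cite{HT} avoided hierarchies for the $2$-neighbour and Frob\"ose rules, and obtained much more precise asymptotics, by comparing these processes with local versions of them.

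In all of these models infection is permanent. Coker and Gunderson \cite{CG} studied the following variant, in which it is not.

\begin{definition}
For $v\in[n]^2$, let $N[v]$ consist of $v$ and its neighbours in the grid. The \emph{recovery rule} and the \emph{$2$-neighbour rule} send a set $A\subseteq[n]^2$ to
\[
\cR(A)=\{v\in[n]^2: |N[v]\cap A|\ge2\}\qquad\text{and}\qquad \cB(A)=A\cup\cR(A),
\]
respectively. Given $X_0\subseteq[n]^2$, set $X_{t+1}=\cR(X_t)$. The set $X_0$ \emph{percolates} if $X_t=[n]^2$ for some $t$.
\end{definition}

Let $I(n,p)$ be the probability that $X_0$ percolates when it contains each site independently with probability $p$, and let $p_c([n]^2,\cR)=\inf\{p: I(n,p)\ge1/2\}$. For $u\in(0,1)$, let $\beta(u)$ be the largest real root of
\begin{equation}\label{E:cubic}
\beta^3=(1-u^4)\beta^2+u^4(1-u^4)\beta+u^8(1-u^3),
\end{equation}
and set
\[
g(x)=-\log\beta(e^{-x}),\qquad \lambda=\int_0^\infty g(x)\,dx .
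\]
The purpose of this paper is to give a simpler proof of the main result of \cite{CG}.

\begin{theorem}[Coker and Gunderson]\label{T:main}
The constant $\lambda$ is positive and finite. For every $\varepsilon>0$ and every sequence $p(n)\in(0,1)$,
\[
I(n,p(n))=\begin{cases}
1-o(1)&\text{if } p(n)^2>(\lambda+\varepsilon)/\log n,\\
o(1)&\text{if } p(n)^2<(\lambda-\varepsilon)/\log n.
\end{cases}
\]
\end{theorem}

\begin{corollary}\label{C:pc}
As $n\to\infty$, $p_c([n]^2,\cR)=\sqrt{(\lambda+o(1))/\log n}$.
\end{corollary}

The proof in \cite{CG} modifies the initial set in two different ways to compare it with a model of independently infected pairs of sites, using inequalities of Janson and Talagrand, and then adapts Holroyd's hierarchies. The main change made here is in the last step. The Aizenman--Lebowitz argument produces a spanned rectangle of any prescribed size, and it still works if the size of a rectangle counts only those of its rows and columns that have \emph{not yet been used}. Applying it repeatedly gives a sequence of rectangles, which need not be nested or disjoint. Each rectangle is charged only for crossing its new rows and columns. These charges are almost independent, and their total is at least the cost of growing a single rectangle. Thus mergers never have to be analysed. This use of the Aizenman--Lebowitz argument appears to be new. In addition, only strips of bounded width are ever crossed, so one Poisson limit replaces both comparisons with the model of pairs.

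The remaining ideas come from earlier work. The role of pairs of sites, and the recursion leading to \eqref{E:cubic}, are due to Coker and Gunderson. The merging of rectangles and the plan of the lower bound follow \cite{AL,Hol}, and Lemma~\ref{L:path} is a form of Holroyd's variational principle. Limits of crossing probabilities at bounded width also appear in \cite{DH}. All of these ingredients are proved below in the form required, including the convexity of $g$, which in \cite{CG} rests on a calculation that is not displayed.

Sections~\ref{ss:notation} and~\ref{ss:tools} fix notation and state the two standard facts that are quoted. Section~\ref{S:pairs} treats pairs of infected sites and the function $g$. The probability of percolation is bounded from below in Section~\ref{S:lb} and from above in Section~\ref{S:ub}.

\subsection{Notation}\label{ss:notation}

Distances are measured in the $\ell_1$ norm, and $B_2(v)$ is the ball of radius $2$ about $v$ in $\Z^2$. A \emph{rectangle} is a product of two finite non-empty intervals of integers, so a single site is a rectangle. Throughout, $X$ contains each site of $\Z^2$ independently with probability $p$, and $X_0=X\cap[n]^2$ with $n\ge2$.

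Both $\cR$ and $\cB$ preserve inclusion of sets. In particular, $I(n,p)$ is non-decreasing in $p$.

\subsection{Probabilistic tools}\label{ss:tools}

Harris's Lemma \cite{Har} says that increasing events $E,F$ in a product measure satisfy $\prob(E\cap F)\ge\prob(E)\prob(F)$.

The method of moments is used in the following form (see \cite[Section 6.1]{JLR}). Suppose that $Z_1,\dots,Z_d$ are non-negative integer random variables depending on a parameter, and that every joint factorial moment $\mathbb E\prod_i Z_i(Z_i-1)\cdots(Z_i-r_i+1)$ tends to $\prod_i\mu_i^{r_i}$. Then $(Z_1,\dots,Z_d)$ converges in distribution to a vector of independent Poisson variables with means $\mu_1,\dots,\mu_d$.

\section{Pairs of infected sites}\label{S:pairs}

A \emph{tile} is a pair of sites at $\ell_\infty$-distance $1$, that is, two sites that are adjacent horizontally, vertically or diagonally. A tile is \emph{infected} if it is contained in $X$.

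\begin{lemma}\label{L:local}
\begin{enumerate}
\item[(a)] Two neighbouring sites of $X_t$ remain infected at all later times. A tile contained in $X_0$ is contained in $X_t$ for every even $t$.
\item[(b)] If $v\in X_2$, then $v$ belongs to an infected tile or $|B_2(v)\cap X|\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rule $\cR$ fixes a pair of neighbours and exchanges the two diagonals of a $2\times2$ square. It sends any other set of at most two sites to a set of at most one site, which then disappears. Since $\cR$ preserves inclusion, (a) follows. For (b), let $A=B_2(v)\cap X_0$. The state of $v$ at time $2$ depends only on $A$, so $v\in\cR(\cR(A))$. If $|A|\le2$, this forces $A$ to be a tile containing $v$.
\end{proof}

\begin{definition}
A rectangle $[a_1,a_2]\times J$ is \emph{horizontally traversable} if, for every $i\in[a_1,a_2]$, some infected tile contained in $\Z\times J$ meets column $i$ or column $i+1$. Vertical traversability is defined by exchanging the coordinates. Let $T_p(m,h)$ be the probability that $[m]\times[h]$ is horizontally traversable.
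\end{definition}

Traversability is an increasing event, and $T_p(m,h)$ is non-decreasing in $h$. A column of $h\ge2$ sites contains $\lfloor h/2\rfloor\ge h/3$ disjoint tiles, so it contains no infected tile with probability at most $e^{-hp^2/3}$. Hence
\begin{equation}\label{E:crude}
T_p(m,h)\ge e^{-mf(hp^2)}\quad\text{for } h\ge2,\qquad\text{where } f(x)=-\log(1-e^{-x/3}).
\end{equation}
The function $f$ is decreasing and integrable on $(0,\infty)$.

Let $c_1=1-u^4$, $c_2=u^4(1-u^4)$ and $c_3=u^8(1-u^3)$. For $\beta>0$, equation \eqref{E:cubic} reads
\[
c_1\beta^{-1}+c_2\beta^{-2}+c_3\beta^{-3}=1 .
\]
The left side has negative derivative in $\beta$, is unbounded near $0$, and equals $1-u^{11}$ at $\beta=1$. So $\beta(u)$ is the only positive root and lies in $(0,1)$, and $g$ is positive. By the implicit function theorem, $g$ is smooth.

\begin{lemma}\label{L:cross}
Fix $m\ge1$ and $x>0$. If $p\to0$ and $hp^2\to x$, then $T_p(m,h)$ tends to a limit $A_m(x)$, and
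\[
e^{-(m+2)g(x)}\le A_m(x)\le e^{-mg(x)} .
\]
\end{lemma}

\begin{proof}
Among the infected tiles in $\Z\times[h]$, let $V_i$ count those contained in column $i$, and let $W_i$ count those meeting both of the columns $i$ and $i+1$. There are $h-1$ and $3h-2$ candidates, respectively. The rectangle $[m]\times[h]$ is horizontally traversable exactly when
\begin{equation}\label{E:cond}
W_{i-1}+V_i+W_i+V_{i+1}+W_{i+1}>0
\end{equation}
for every $i\in[m]$.

A joint factorial moment of the $V_i$ and $W_i$, for $0\le i\le m+1$, is a sum over tuples of distinct tiles. Group the tiles in a tuple into clusters connected by overlaps. If there are $c$ clusters and some two tiles overlap, then the tuple covers at least $2c+1$ sites. There are $O(h^c)$ such tuples, so they contribute $O(h^cp^{2c+1})=O(p)$. The other tuples, which are all but a vanishing proportion, consist of independently infected tiles. By the method of moments, the $V_i$ and $W_i$ converge to independent Poisson variables with means $x$ and $3x$, respectively. Therefore $A_m=A_m(x)$ exists, and is the probability that these Poisson variables satisfy \eqref{E:cond} for every $i\in[m]$.

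Set $u=e^{-x}$ and $A_0=A_{-1}=A_{-2}=1$. Call $i$ \emph{occupied} if $V_i+W_i>0$. Condition \eqref{E:cond} holds at $m$ in three mutually exclusive ways:
\begin{enumerate}
\item $m+1$ is occupied;
\item $m+1$ is not occupied, but $m$ is;
\item neither is occupied, but $W_{m-1}>0$.
\end{enumerate}
Case $j$ has probability $c_j$, implies \eqref{E:cond} for $m-j<i\le m$, and is independent of the conditions with $i\le m-j$. Thus
\[
A_m=c_1A_{m-1}+c_2A_{m-2}+c_3A_{m-3}\qquad(m\ge1).
\]
The powers of $\beta=\beta(u)$ obey the same recursion. The inequalities $\beta^{m+2}\le A_m\le\beta^m$ hold for $m=-2,-1,0$, and hence for all $m\ge1$.
\end{proof}

\begin{lemma}\label{L:g}
The function $g$ is decreasing and convex, and $0<\lambda<\infty$.
\end{lemma}

\begin{proof}
Each $A_m(x)$ is non-decreasing in $x$, so $g=-\lim_m m^{-1}\log A_m$ is non-increasing. Also $e^{-g(x)}\ge A_1(x)=1-e^{-11x}$, so the positive function $g$ is integrable.

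For convexity, write $s=-g'\ge0$, $\beta=e^{-g(x)}$ and $z=e^{4x}\beta$, so that $\beta'=s\beta$ and $z'=(s+4)z$. Equation \eqref{E:cubic} rearranges to $(1-\beta)(1+z+z^2)=e^{-3x}$. Its logarithmic derivative is
\begin{equation}\label{E:s}
\alpha s=\mu(s+4)+3,\qquad\text{where}\quad \alpha=\frac{\beta}{1-\beta},\quad \mu=\frac{z+2z^2}{1+z+z^2}.
\end{equation}
In particular, $s>0$ and $\alpha>\mu$. Now $\alpha'=s\alpha(1+\alpha)$ and, because $1+z+z^2\le(1+2z)^2$,
\[
\mu'=(s+4)\Big(\mu-\mu^2+\frac{2z^2}{1+z+z^2}\Big)\le(s+4)\mu(1+\mu).
\]
Put $r=\mu(s+4)$, so that $\alpha s=r+3$. Differentiating \eqref{E:s} gives
\[
(\alpha-\mu)s'=\mu'(s+4)-\alpha's\le r(r+s+4)-(r+3)(r+s+3)=-2r-3s-9<0 .
\]
Hence $g''=-s'>0$.
\end{proof}

\section{Lower bound on the probability of percolation}\label{S:lb}

\subsection{Growing a square}

Although a diagonal tile is only guaranteed to be present at even times, a rectangle that is already infected can wait for it.

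\begin{lemma}\label{L:grow}
Suppose that a rectangle $Q=[a_1,a_2]\times J$ with at least two sites is contained in some $X_t$, and that a tile in $X_0$ meets $\{a_2+1,a_2+2\}\times J$. Then $[a_1,a_2+1]\times J$ is eventually infected. The same holds in the other three directions.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:local}(a), $Q$ stays infected and the tile is infected at some later time. At that time or the next, a site of $\{a_2+1\}\times J$ is infected. It has a neighbour in $Q$, so it stays infected. The infection then passes along $\{a_2+1\}\times J$ one site at a time.
\end{proof}

\begin{lemma}\label{L:seed}
Let $\delta>0$, let $p$ be sufficiently small in terms of $\delta$, and let $1/p\le\ell\le n-2$. There is an event $E$, determined by $X\cap[\ell+2]^2$, on which $[\ell]^2$ is eventually infected, and
\[
\prob(E)\ge\exp\big(-(2\lambda+\delta)/p^2\big).
\]
The same holds for every translate of $[\ell+2]^2$ inside $[n]^2$.
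\end{lemma}

\begin{proof}
Fix $m\ge2$ with $4\lambda/m<\delta$. Let $E$ be the event that $[m]^2\subseteq X$ and that, for $m\le k<\ell$, the rectangle $\{k+1\}\times[k]$ is horizontally traversable and $[k]\times\{k+1\}$ is vertically traversable. All tiles involved lie in $[\ell+2]^2$. On $E$, Lemma~\ref{L:grow} takes the infection from $[k]^2$ to $[k+1]^2$ for each such $k$.

If $[jm+1,jm+m]\times[jm]$ is horizontally traversable, then the horizontal requirement is met for $jm\le k<jm+m$, and likewise vertically. By Harris's Lemma,
\[
\prob(E)\ge p^{m^2}\prod_{j\ge1}T_p(m,jm)^2=p^{m^2}\exp\Big(-\frac2{p^2}\int_0^\infty\psi_p(x)\,dx\Big),
\]
where $\psi_p(x)=-m^{-1}\log T_p\big(m,\,m\lceil x/(mp^2)\rceil\big)$. By \eqref{E:crude}, $0\le\psi_p\le f$. By Lemma~\ref{L:cross}, $\psi_p$ converges pointwise, as $p\to0$, to a function that is at most $(1+2/m)g$. Dominated convergence gives $\lim\int\psi_p\le(1+2/m)\lambda$. Since $p^{m^2}=\exp(-o(p^{-2}))$, the bound follows.
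\end{proof}

\subsection{Spanning the grid}

\begin{theorem}\label{T:lb}
Let $\varepsilon>0$ and $\gamma=\varepsilon/(2\lambda+2\varepsilon)$. If $p^2\ge(\lambda+\varepsilon)/\log n$, then
\[
I(n,p)\ge1-\exp\big(-n^{\gamma-o(1)}\big).
\]
\end{theorem}

\begin{proof}
By monotonicity, assume that $p^2=(\lambda+\varepsilon)/\log n$. Set $\ell=\lceil n^\gamma\rceil$. The grid contains $n^{2-2\gamma-o(1)}$ disjoint translates of $[\ell+2]^2$. Their events from Lemma~\ref{L:seed} are independent, and each has probability at least $n^{-2\lambda/(\lambda+\varepsilon)-o(1)}=n^{-2+4\gamma-o(1)}$. So, except with probability $\exp(-n^{2\gamma-o(1)})$, some $\ell\times\ell$ square is eventually infected.

Except with probability $2n^2e^{-\ell p^2/3}=\exp(-n^{\gamma-o(1)})$, every horizontal or vertical segment of $\ell$ sites in $[n]^2$ contains an infected tile. When both events hold, Lemma~\ref{L:grow} extends the square to the whole grid.
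\end{proof}

\section{Upper bound on the probability of percolation}\label{S:ub}

\subsection{Droplets and bands}

For rectangles $S$ and $S'$, let $S\vee S'$ be the smallest rectangle containing both. The next definition is the usual merging process for $\cB$, started from $X_2$ in place of $X_0$.

\begin{definition}
The \emph{droplets} form the smallest family of rectangles that contains $\{v\}$ for every $v\in X_2$, and contains $S\vee S'$ whenever it contains two rectangles $S,S'$ at distance at most $2$.
\end{definition}

\begin{lemma}\label{L:droplets}
\begin{enumerate}
\item[(a)] If $X_0$ percolates, then $[n]^2$ is a droplet.
\item[(b)] Of any two consecutive columns, or rows, of a droplet $S$, at least one meets $X_2\cap S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Distinct maximal droplets are at distance at least $3$, and a site outside a rectangle has at most one neighbour in it. So the union of the maximal droplets is fixed by $\cB$. It contains $X_2$, and therefore contains $X_t$ for all $t\ge2$. If $X_0$ percolates, this union is $[n]^2$, and there can be only one maximal droplet.

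(b) Add to the claim that the first and last columns of $S$ meet $X_2\cap S$. The strengthened claim holds for single sites. It passes from $S$ and $S'$ to $S\vee S'$, since at most one column lies strictly between $S$ and $S'$. Rows are treated in the same way.
\end{proof}

Fix an integer $w\ge7$. Partition $\Z^2$ into \emph{vertical bands} $[jw+1,jw+w]\times\Z$, and also into \emph{horizontal bands} $\Z\times[jw+1,jw+w]$, where $j\in\Z$. Let $\Lambda(S)$ be the set of bands, of either direction, within distance $2$ of a rectangle $S$. A single site has $|\Lambda(S)|\le4$, and
\begin{equation}\label{E:union}
\Lambda(S\vee S')=\Lambda(S)\cup\Lambda(S')\qquad\text{if $S$ and $S'$ are at distance at most $2$.}
\end{equation}
The following is the Aizenman--Lebowitz argument \cite{AL}, with the bands in an arbitrary set $U$ left uncounted.

\begin{lemma}\label{L:AL}
Let $U$ be a set of bands and $L\ge2$. Every droplet $R$ with $|\Lambda(R)\setminus U|\ge L$ contains a droplet $S$ with $L\le|\Lambda(S)\setminus U|\le2L$.
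\end{lemma}

\begin{proof}
Take a minimal droplet $S\subseteq R$ with $|\Lambda(S)\setminus U|\ge L$. If $S$ is a single site, then $|\Lambda(S)|\le4\le2L$. Otherwise, a shortest construction of $S$ expresses it as $S'\vee S''$ for two strictly smaller droplets at distance at most $2$. By minimality, $\Lambda(S')$ and $\Lambda(S'')$ each have fewer than $L$ bands outside $U$. Now apply \eqref{E:union}.
\end{proof}

Let $\overline S$ be the rectangle consisting of the sites whose vertical and horizontal bands both belong to $\Lambda(S)$. It contains $B_2(v)$ for every $v\in S$, and the bands that meet it are exactly those in $\Lambda(S)$.

\begin{definition}
A \emph{vertical box} of length $h$ is a rectangle $Q=[a+1,a+w]\times J$ with $|J|=h$. It is \emph{good} if $[a+3,a+w-3]\times J$ is horizontally traversable, or some ball $B_2(v)\subseteq Q$ contains at least three sites of $X$. Horizontal boxes and their goodness are defined by exchanging the coordinates.
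\end{definition}

Being good is an increasing event determined by $X\cap Q$. For $b\in\Lambda(S)$, the set $b\cap\overline S$ is regarded as a box with the same direction as $b$.

\begin{lemma}\label{L:good}
\begin{enumerate}
\item[(a)] For each rectangle $S$ there is a fixed set of at most $8$ exceptional bands such that, if $S$ is a droplet, then $b\cap\overline S$ is good for every other $b\in\Lambda(S)$.
\item[(b)] A box of length at most $x/p^2$ is good with probability at most $e^{-(w-5)g(x)}+o(1)$ as $p\to0$, uniformly for $x$ in compact subsets of $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call a band exceptional if it contains one of the two columns, or rows, just beyond a side of $S$. Let $b\in\Lambda(S)$ be any other band, say vertical, and write $Q=b\cap\overline S=[a+1,a+w]\times J$. All columns of $b$ are columns of $S$. For each $i\in[a+3,a+w-3]$, Lemma~\ref{L:droplets}(b) gives a site $v\in X_2\cap S$ in column $i$ or $i+1$, and $B_2(v)\subseteq Q$. By Lemma~\ref{L:local}(b), either one of these balls contains three sites of $X$, or each of these sites belongs to an infected tile inside $Q$. In both cases $Q$ is good.

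(b) The probability is at most $T_p(w-5,\lfloor x/p^2\rfloor)+O(p^{-2}\cdot p^3)$. Apply Lemma~\ref{L:cross}. The bound is uniform because that lemma allows any sequence with $hp^2\to x$, and $g$ is continuous.
\end{proof}

\subsection{Sequences of droplets}

The next lemma, in essence Holroyd's variational principle \cite{Hol}, says that no way of adding rows and columns is cheaper than growing a square.

\begin{lemma}\label{L:path}
For every $\delta>0$ there are $\eta,K>0$ with the following property. If $\eta=x_0\le\dots\le x_k$ and $\eta=y_0\le\dots\le y_k$, and $x_k+y_k\ge K$, then
\begin{equation}\label{E:path}
\sum_{i=1}^k\Big((x_i-x_{i-1})\,g(y_{i-1})+(y_i-y_{i-1})\,g(x_{i-1})\Big)\ge2\lambda-\delta .
\end{equation}
\end{lemma}

\begin{proof}
Define a symmetric function on $(0,\infty)^2$ by
\[
\Phi(x,y)=2\int_0^xg+(y-x)g(x)\qquad\text{for }x\le y .
\]
For $x\le y$, we have $\partial_y\Phi=g(x)$ and, by convexity, $\partial_x\Phi=g(x)+(y-x)g'(x)\le g(y)$. The two derivatives agree on the diagonal, so $\Phi$ is continuously differentiable, and $\partial_x\Phi\le g(y)$ and $\partial_y\Phi\le g(x)$ everywhere. As $g$ is decreasing, the $i$th term of \eqref{E:path} is at least $\Phi(x_i,y_i)-\Phi(x_{i-1},y_{i-1})$. So the sum is at least $\Phi(x_k,y_k)-2\int_0^\eta g$.

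Choose $\eta$ and $\tau$ so that $\int_0^\eta g$ and $\int_\tau^\infty g$ are at most $\delta/4$, and set $K=2\tau+2\lambda/g(\tau)$. If $\min(x_k,y_k)\ge\tau$, then $\Phi(x_k,y_k)\ge2\lambda-\delta/2$. Otherwise, $\Phi(x_k,y_k)\ge(K-2\tau)g(\tau)=2\lambda$.
\end{proof}

Fix $\delta\in(0,\lambda)$, take $\eta$ and $K$ from Lemma~\ref{L:path}, and set
\[
L=\lceil p^{-1/4}\rceil,\qquad k=\Big\lceil\frac{K}{wLp^2}\Big\rceil=O(p^{-7/4}).
\]
For a sequence of rectangles $S_1,\dots,S_k$, write $U_i=\Lambda(S_1)\cup\dots\cup\Lambda(S_i)$, with $U_0=\emptyset$. The bands in $U_i\setminus U_{i-1}$ are \emph{new at step $i$}. The sequence is \emph{admissible} if between $L$ and $2L$ bands are new at every step.

\begin{lemma}\label{L:sequence}
As $p\to0$, uniformly in $n$ and in the admissible sequence $S_1,\dots,S_k$,
\[
\prob(S_1,\dots,S_k\text{ are all droplets})\le\exp\Big(-\frac{(1-6/w)(2\lambda-\delta)-o(1)}{p^2}\Big).
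\]
\end{lemma}

\begin{proof}
To each band $b$ that is new at step $i$, assign the box $Q_b=b\cap\overline{S_i}$. By Lemma~\ref{L:good}(a), if the $S_i$ are all droplets, then all of these boxes are good, apart from a fixed set of at most $8k$.

\emph{The boxes are almost disjoint.} Boxes of the same direction lie in different bands, so they are disjoint. Suppose that $Q_b$ meets $Q_{b'}$, where $b$ is vertical and new at step $i$, and $b'$ is horizontal and new at step $j$. Then $b'$ meets $\overline{S_i}$, so $b'\in\Lambda(S_i)$ and $j\le i$. By symmetry $i\le j$, and so $i=j$. Thus, if $D$ is the set of sites lying in two boxes, each box contains at most $2Lw^2$ sites of $D$.

\emph{The overlaps can be decoupled.} Realise $X$ as $X'\cap X''$, where $X'$ and $X''$ coincide and have density $p$ outside $D$, while on $D$ they are independent and have density $\sqrt p$. Say that a vertical box \emph{passes} if it is good for $X'$, and that a horizontal box passes if it is good for $X''$. Every good box passes, and different boxes pass independently. A vertical box $Q_b$ can pass without being good only if $X'$ meets $Q_b\cap D$, and similarly for horizontal boxes. Hence
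\begin{equation}\label{E:pass}
\prob(Q_b\text{ passes})\le\prob(Q_b\text{ is good})+2Lw^2\sqrt p=\prob(Q_b\text{ is good})+o(1).
\end{equation}

\emph{The costs add up to a sum of the form \eqref{E:path}.} Set
\[
x_i=\eta+wp^2\,|\{b\in U_i: b\text{ vertical}\}|,\qquad y_i=\eta+wp^2\,|\{b\in U_i: b\text{ horizontal}\}| .
\]
Take $p$ small enough that $2Lwp^2\le\eta$. As $kL\le|U_k|\le2kL$, all of these numbers lie in $[\eta,2\eta+2K]$, and $x_k+y_k\ge K$. There are $(x_i-x_{i-1})/(wp^2)$ new vertical bands at step $i$. Since $\Lambda(S_i)\subseteq U_i$, each of their boxes has length at most $(y_i-\eta)/p^2\le y_{i-1}/p^2$. By Lemma~\ref{L:good}(b) and \eqref{E:pass}, such a box passes with probability at most
\[
e^{-(w-5)g(y_{i-1})}+o(1)\le e^{-(w-6)g(y_{i-1})}
\]
for small $p$, because $g$ is bounded away from $0$ and $\infty$ on $[\eta,2\eta+2K]$. The same holds for horizontal boxes with $x$ and $y$ exchanged.

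Multiply these bounds over the non-exceptional boxes. Each omitted factor is at least $e^{-wg(\eta)}$. Writing $\Sigma$ for the sum in \eqref{E:path}, this gives
\[
\prob(S_1,\dots,S_k\text{ are all droplets})\le\exp\Big(-\frac{w-6}{wp^2}\,\Sigma+8kwg(\eta)\Big).
\]
The result follows, since $\Sigma\ge2\lambda-\delta$ and $k=o(p^{-2})$.
\end{proof}

\begin{theorem}\label{T:ub}
Let $0<\varepsilon<\lambda$. If $p^2\le(\lambda-\varepsilon)/\log n$, then
\[
I(n,p)\le n^{-2\varepsilon/(\lambda-\varepsilon)+o(1)} .
\]
\end{theorem}

\begin{proof}
By monotonicity, assume that $p^2=(\lambda-\varepsilon)/\log n$. Then $kL=O(\log n)$, so $|\Lambda([n]^2)|\ge2n/w\ge2kL$ for large $n$.

Suppose that $X_0$ percolates. Then $[n]^2$ is a droplet, and Lemma~\ref{L:AL} with $U=\emptyset$ gives a droplet $R$ with $2kL\le|\Lambda(R)|\le4kL$. Choose droplets $S_1,\dots,S_k\subseteq R$ in turn. Before step $i\le k$ we have $|U_{i-1}|\le2(k-1)L$, and so $|\Lambda(R)\setminus U_{i-1}|\ge L$. Lemma~\ref{L:AL} with $U=U_{i-1}$ then supplies a droplet $S_i\subseteq R$ with between $L$ and $2L$ new bands. The resulting sequence is admissible.

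All the $S_i$ lie in the square of side $4kLw$ that shares its lower left corner with $R$. So the number of sequences that can arise is at most
\[
n^2(4kLw)^{4k}=n^2\exp\big(O(p^{-7/4}\log(1/p))\big)=n^{2+o(1)} .
\]
By Lemma~\ref{L:sequence} and the union bound,
\[
\limsup_{n\to\infty}\frac{\log I(n,p)}{\log n}\le2-\frac{(1-6/w)(2\lambda-\delta)}{\lambda-\varepsilon}.
\]
Letting $w\to\infty$ and $\delta\to0$ completes the proof.
\end{proof}

Lemma~\ref{L:g} and Theorems~\ref{T:lb} and~\ref{T:ub} prove Theorem~\ref{T:main}, whose second case is vacuous when $\varepsilon\ge\lambda$. Corollary~\ref{C:pc} follows.

The argument gives no rate for the error term in Corollary~\ref{C:pc}, and the problem of finding further terms, posed in \cite{CG}, is not addressed here. It would also be interesting to know whether choosing droplets by their new rows and columns can replace hierarchies for the general rules of \cite{DH}, or in higher dimensions.

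\end{document}
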